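\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}{\mathrm{av}}
\newcommand{\sd}{\mathsf d}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Sharp ergodicity and local limits]{Sharp noise conditions and optimal local limits for invariant measures of stochastic nonlocal $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local and nonlocal stochastic $p$-Laplace equations are shown to be mixing on $L^1$, uniformly in the interaction range $\ve$, for all $p\in[1,2)$, all dimensions and every trace-class additive noise. The nonlocal equation has an invariant measure on $L^2$ if and only if the pointwise standard deviation of the noise lies in $L^{4/p}$. Under this condition alone, the nonlocal invariant measures converge to the local one in the Wasserstein distance of $L^2$, also for the total variation flow. For $p>1$, smooth convex domains and $H^1$ noise, their Wasserstein distance in $L^p$ is $O(\ve)$, and this order is optimal. This sharpens the main results of [Gess, T\"olle; SIAM J. Math. Anal., 2016].
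\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the invariant measures $\mu^\ve$ of the nonlocal equations
\begin{equation}\label{eq:nonlocal}
dX^\ve_t\in\Big(\int_\cO J^\ve(\cdot-\xi)|X^\ve_t(\xi)-X^\ve_t(\cdot)|^{p-2}(X^\ve_t(\xi)-X^\ve_t(\cdot))\,d\xi\Big)dt+B\,dW_t,
\end{equation}
for $\ve\in(0,1]$, and their relation to the invariant measure $\mu=\mu^0$ of the Neumann problem for
\begin{equation}\label{eq:local}
dX^0_t\in\div\big(|\nabla X^0_t|^{p-2}\nabla X^0_t\big)dt+B\,dW_t .
\end{equation}
Throughout, $p\in[1,2)$ and $\cO\subset\R^d$ is a bounded Lipschitz domain. The kernel $J\ge0$ is continuous, radial and compactly supported with $J(0)>0$, and
\[
J^\ve=C_{J,p}\,\ve^{-d-p}J(\cdot/\ve),\qquad C_{J,p}^{-1}=\tfrac12\int_{\R^d}J(z)|z_d|^p\,dz .
\]
The noise is given by a cylindrical Wiener process $W$ on a Hilbert space $U$ with orthonormal basis $(e_k)$, and a Hilbert--Schmidt operator $B$ from $U$ into the space $H=L^2_\av(\cO)$ of mean zero functions. No non-degeneracy is assumed. The pointwise standard deviation of the noise is
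\[
\sigma:=\Big(\sum_k(Be_k)^2\Big)^{1/2}\in L^2(\cO).
\]

Gess and T\"olle \cite{GT} proved that \eqref{eq:nonlocal} and \eqref{eq:local} have unique invariant measures on $H$ if $\cO$ is smooth and $\sum_k\|Be_k\|_\infty^2<\infty$, which forces $\sigma\in L^\infty$. For \eqref{eq:local} they also assumed that $\cO$ is convex and that $B$ is Hilbert--Schmidt into $H^3$. For $p>1$ and radially non-increasing $J$ they then showed that $\mu^\ve\to\mu$ weakly as measures on $L^p$, without a rate.

We determine the exact condition on the noise and the exact order of convergence. Let $\cW_r$ denote the Wasserstein distance of order $r$ for the $L^r$ norm.
\begin{enumerate}
\item For every $B$, both equations have a unique invariant measure on $L^1_\av$ and are mixing, uniformly in $\ve$. For $\ve>0$ and $r\ge p$, we have $\mu^\ve(L^r)=1$ if $\sigma\in L^{2r/p}$, and $\mu^\ve(L^r)=0$ otherwise (Theorem \ref{thm:erg}). In particular,
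\[
\text{\eqref{eq:nonlocal} has an invariant measure on $H$}\iff\sigma\in L^{4/p}(\cO).
\]
\item For all $p\in[1,2)$ and $r\ge p$, we have $\cW_r(\mu^\ve,\mu)\to0$ whenever the $\mu^\ve$ are measures on $L^r$. The solutions converge strongly in $L^1$, uniformly in $t\in[0,\infty)$ (Theorem \ref{thm:conv}).
\item If $p>1$, $\cO$ is smooth and convex and $B\in L_2(U,H^1)$, then
\[
c\,\ve\le\cW_p(\mu^\ve,\mu)\le C\ve\qquad\text{for small }\ve .
\]
The lower bound requires only that $d\ge2$ and that the noise is not spatially constant on $\partial\cO$. The upper bound is a special case of an estimate valid for every $B$ (Theorem \ref{thm:rate}).
\end{enumerate}
We do not obtain a rate for $p=1$. For the local equation, $\sigma\in L^{4/p}$ is only claimed to be sufficient for $\mu(H)=1$.

The proof of ergodicity keeps the scheme of \cite{KPS,G13,GT}, which combines moment bounds, contraction and accessibility of the origin. Our moment bound is a weighted form of the $L^m$ estimates in \cite{GT}. The new difficulty is accessibility. If the paths of $BW$ do not have finite energy, pathwise comparison with the deterministic flow is not available. We use an adapted shift of $W$ instead, in the spirit of the support theorem of \cite{MS}.

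The rate is obstructed by the boundary. There the nonlocal and the local operator differ by $O(1)$ on a layer of width $\ve$, which leads to the order $\sqrt\ve$ of the linear consistency estimate in \cite{AH}. The tangential symmetry familiar from \cite{CERW} shows that the leading error in the flux is tangential. We remove it by an antisymmetric potential, like a flux corrector in homogenization. The singularity of the drift is handled with the quasi-norms of \cite{BL,DE}. The lower bound has a different source: both equations must dissipate the same injected energy, while the nonlocal energy misses part of the boundary layer.

For the local equation, ergodicity under restrictions on the dimension goes back to \cite{LT,GT14}. Mixing rates for $p>1$ and Dirichlet conditions, again under such restrictions, are proved in \cite{LT,SST,BT}. The dependence of the invariant measure on $p$ is studied in \cite{CT}. The deterministic nonlocal theory is presented in \cite{AMRT} and rests on \cite{BBM,P}. Finite-time rates for regular deterministic solutions can be found in \cite{WFT}. A different nonlocal-to-local limit of invariant measures is quantified by Stein's method in \cite{WZ}.

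\subsection{Structure of the paper}
Section \ref{sec:sol} constructs the solutions and proves their convergence on bounded time intervals. Section \ref{sec:erg} is devoted to ergodicity, Section \ref{sec:conv} to the local limit of the invariant measures, and Section \ref{sec:rate} to its rate. Appendix \ref{app} collects notation and pointwise inequalities.

\section{Construction and convergence of solutions}\label{sec:sol}

Let $\rho(dz)=\frac12C_{J,p}J(z)\,dz$, so that $\int|z\cdot a|^p\rho(dz)=|a|^p$ for $a\in\R^d$. We write $\iint$ for the integral over $\cE_\ve=\{(\xi,z):\xi,\xi+\ve z\in\cO\}$ with respect to $d\xi\,\rho(dz)$, and set
\[
D_\ve u(\xi,z)=\frac{u(\xi+\ve z)-u(\xi)}{\ve},\qquad
\vp^\ve(u)=\frac1p\iint|D_\ve u|^p,\qquad \vp^0(u)=\frac1p\int_\cO|\nabla u|^p .
\]
For $p=1$, $\vp^0$ is the total variation. It equals $+\infty$ outside $W^{1,p}$, respectively $BV$. Both equations then read $dX\in-\partial\vp^\ve(X)dt+B\,dW$ with $\ve\in[0,1]$.

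Let $R_\lambda=(I+\lambda\partial\vp^\ve)^{-1}$, and let $\vp^\ve_\lambda\le\vp^\ve$ be the Moreau--Yosida approximation on $H$. Its gradient $A_\lambda=(I-R_\lambda)/\lambda$ is Lipschitz and satisfies $A_\lambda u\in\partial\vp^\ve(R_\lambda u)$. Let $X^{\ve,\lambda}$ solve
\begin{equation}\label{eq:yosida}
dX_t=-A_\lambda X_t\,dt+B\,dW_t,\qquad X_0=x\in H .
\end{equation}

\begin{prop}\label{prop:sol}
For $\ve\in[0,1]$ the limit $X^\ve(x)=\lim_{\lambda\to0}X^{\ve,\lambda}$ exists in $L^2(\Omega;C([0,T];H))$. In the same space, $X^\ve(x)\to X^0(x)$ as $\ve\to0$. For all $m\in[1,\infty]$, almost surely,
\begin{equation}\label{eq:contr}
t\mapsto\|X^\ve_t(x)-X^\ve_t(y)\|_m\quad\text{is bounded by }\|x-y\|_m ,
\end{equation}
and for $m=1$ this function is non-increasing.
\end{prop}

We first record some essentially known properties of the energies (cf.\ \cite{AMRT,BBM,P}) in the generality needed here.

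\begin{lem}\label{lem:energy}
\emph{(i)} We have $\|u-\bar u\|_p^p\lesssim\vp^\ve(u)\lesssim\operatorname{Lip}(u)^p$, uniformly in $\ve\in[0,1]$.

\emph{(ii)} As $\ve\to0$, $\vp^\ve\to\vp^0$ on $H$ in the sense of Mosco.

\emph{(iii)} $R_\lambda$ is a contraction for every $L^m$ norm.
\end{lem}

\begin{proof}
(i) The upper bound is clear. Let $k\ge0$ be smooth with $k(0)>0$ and supported in a ball around $0$ on which $J\ge J(0)/2$. Set
\[
\Lambda w(\xi)=\frac{\int_\cO k(\frac{\xi-\zeta}\ve)w(\zeta)\,d\zeta}{\int_\cO k(\frac{\xi-\zeta}\ve)\,d\zeta},\qquad
N_\ve w(\xi)=\int_{\{\xi+\ve z\in\cO\}}|D_\ve w(\xi,z)|\,\rho(dz).
\]
The denominator is $\gtrsim\ve^d$ because $\cO$ is Lipschitz. Since $\Lambda1=1$, we get $\Lambda w\in C^\infty(\bar\cO)$ and
\begin{equation}\label{eq:Lambda}
|\nabla\Lambda w|+\ve^{-1}|w-\Lambda w|\lesssim N_\ve w .
\end{equation}
As $\|N_\ve u\|_p^p\lesssim\vp^\ve(u)$, the usual Poincar\'e inequality for $\Lambda u$ gives the claim.

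(ii) Let $u_\ve\rightharpoonup u$. For each $z$ we have $D_\ve u_\ve(\cdot,z)\to z\cdot\nabla u$ in distributions. Lower semicontinuity in $\xi$ and Fatou's lemma in $z$ give $\liminf\vp^\ve(u_\ve)\ge\vp^0(u)$. For $u\in C^\infty(\bar\cO)$, dominated convergence gives $\vp^\ve(u)\to\vp^0(u)$. Every $u\in H$ of finite energy is an $L^2$ limit of such functions with converging energies, so a diagonal argument yields a recovery sequence.

(iii) If $0\le q'\le1$, convexity of $|\cdot|^p$ gives
\[
\vp^\ve(u-q(u-v))+\vp^\ve(v+q(u-v))\le\vp^\ve(u)+\vp^\ve(v),
\]
by smooth approximation in the case of the total variation. Hence $(\eta-\eta',q(u-v))\ge0$ for $\eta\in\partial\vp^\ve(u)$ and $\eta'\in\partial\vp^\ve(v)$. Thus $\int j(u-v)\le\int j(u-v+\lambda(\eta-\eta'))$ for all convex $j$ with Lipschitz derivative. Let $j$ increase to $|\cdot|^m$, and let $m\to\infty$ for the supremum norm.
\end{proof}

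\begin{proof}[Proof of Proposition \ref{prop:sol}]
\emph{Step 1:} Suppose that $B$ maps into a finite-dimensional space $F\subset H$ of Lipschitz functions. We argue pathwise, as in \cite{R}. Let $\Phi$ be any of the functionals $\vp^\ve$, $\vp^\ve_\lambda$. For $b\in C^1([0,T];F)$ with $b_0=0$, let $u$ solve $\dot u=-\eta+\dot b$, $\eta\in\partial\Phi(u)$, $u_0=x$ (see \cite[Theorem 3.6]{Br}), and put $y=u-b$. For $f\in F$ with $\|f\|\le1$ we have
\[
(\eta,f)\le\Phi(b+f)+(\eta,y)=\Phi(b+f)-\tfrac12\tfrac{d}{dt}\|y\|^2 .
\]
With $\Pi_F$ the projection onto $F$, this gives
\[
\tfrac12\|y_t\|^2+\int_0^t\|\Pi_F\eta_s\|\,ds\le M(b):=\tfrac12\|x\|^2+C_FT\big(1+\sup_s\|b_s\|^2\big).
\]
For a second path $b'$, monotonicity therefore yields
\[
\|y_t-y'_t\|^2\le2\,(M(b)+M(b'))\sup_s\|b_s-b'_s\| .
\]
So $b\mapsto u$ extends to continuous paths, equicontinuously in $\Phi$.

Mosco convergence implies convergence of the resolvents \cite[Theorem 3.26]{At}. This in turn implies uniform convergence of the solutions for a fixed forcing $\dot b\in L^1(0,T;H)$ \cite[Theorem 3.16]{Br}. By equicontinuity, the limits $\lambda\to0$ and $\ve\to0$ hold for every continuous $b$. We take $b=BW$ and use dominated convergence.

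\emph{Step 2:} Consider the solutions of \eqref{eq:yosida} for two operators $B,B'$. By It\^o's formula, monotonicity and Burkholder's inequality, their distance in $L^2(\Omega;C([0,T];H))$ is at most $C\sqrt T\|B-B'\|$, uniformly in $\ve$ and $\lambda$. The operators of Step 1 are dense, so both limits hold for all $B$.

Finally, two solutions of \eqref{eq:yosida} satisfy $\lambda\frac d{dt}(X-Y)+(X-Y)=R_\lambda X-R_\lambda Y$. By Lemma \ref{lem:energy} (iii) and Gronwall's lemma, $\|X_t-Y_t\|_m$ is non-increasing. Letting $\lambda\to0$ gives the last claims.
\end{proof}

By \eqref{eq:contr}, the solutions extend by continuity to initial data in $E:=L^1_\av(\cO)$, and \eqref{eq:contr} remains true. The Markov property of solutions, and of pairs of solutions, is inherited from \eqref{eq:yosida}. We obtain Feller semigroups $P^\ve_t$ on $E$ and on $H$.

\begin{rem}\label{rem:sol}
Write $X^\lambda=X^{\ve,\lambda}$ and $X=X^\ve$. By homogeneity, $(\eta,u)=p\vp^\ve(u)$ for $\eta\in\partial\vp^\ve(u)$. Hence It\^o's formula gives
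\begin{equation}\label{eq:en}
\E\|X^\lambda_T\|^2+2\E\int_0^T\Big(p\vp^\ve(R_\lambda X^\lambda)+\tfrac1\lambda\|X^\lambda-R_\lambda X^\lambda\|^2\Big)dt=\|x\|^2+T\|B\|^2 .
\end{equation}
In particular, $R_\lambda X^\lambda\to X$ in $L^2(\Omega\times[0,T];H)$. This identifies $X$ as follows.

(i) For $\ve>0$, the operator $\partial\vp^\ve$ has linear growth and is strongly-weakly closed. Thus $dX=-\eta\,dt+B\,dW$ with $\eta\in\partial\vp^\ve(X)$ square integrable.

(ii) For $\ve=0$ and $p>1$, $X$ is the variational solution for the space $W^{1,p}\cap H$. Indeed, by \eqref{eq:en} the fluxes $|\nabla R_\lambda X^\lambda|^{p-2}\nabla R_\lambda X^\lambda$ have a weak limit point $\zeta$ in $L^{p'}$, and $dX=\div\zeta\,dt+B\,dW$. Comparing \eqref{eq:en} with It\^o's formula for $\|X\|^2$ \cite[Theorem 4.2.5]{PR} gives $\limsup\E\int_0^T\!\int|\nabla R_\lambda X^\lambda|^p\le\E\int_0^T\!\int\zeta\cdot\nabla X$. Minty's lemma then yields $\zeta=|\nabla X|^{p-2}\nabla X$.

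(iii) Apply It\^o's formula to $\|X^\lambda-Z\|^2$ for a test process $Z$ and let $\lambda\to0$. This shows that $X$ satisfies the stochastic variational inequality of \cite{GT15}. Under the hypotheses of \cite{GT}, it is therefore the solution considered there.
\end{rem}

\section{Ergodicity for trace-class noise}\label{sec:erg}

Let $\beta$ be the transport distance with cost $\|x-y\|_1\wedge1$. It is a complete metric for weak convergence of probability measures on $E$.

\begin{thm}\label{thm:erg}
Let $p\in[1,2)$, $B\in L_2(U,H)$ and $r\in[p,\infty)$.

\emph{(i)} For each $\ve\in[0,1]$, $P^\ve_t$ has exactly one invariant probability measure $\mu^\ve$ on $E$. For all $x,y\in E$,
\[
\lim_{t\to\infty}\sup_{\ve\in[0,1]}\Big(\beta(P^\ve_t(x,\cdot),\mu^\ve)+\E\|X^\ve_t(x)-X^\ve_t(y)\|_1\Big)=0 .
\]

\emph{(ii)} If $\sigma\in L^{2r/p}$, then $\int\|u\|_r^r\,d\mu^\ve\le C_r\int_\cO\sigma^{2r/p}$. Moreover, $\cW_r(P_t^\ve(x,\cdot),\mu^\ve)\to0$ as $t\to\infty$ for every $x\in L^r_\av$.

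\emph{(iii)} If $\sigma\notin L^{2r/p}$ and $\ve>0$, then $\mu^\ve(L^r)=0$.

\emph{(iv)} We have $p\int\vp^\ve\,d\mu^\ve\le\frac12\|B\|^2$, with equality if $\ve>0$.
\end{thm}

For example, take the symmetric rank-one operator $B=(\cdot,g)g$ with $g\in H\setminus L^{4/p}$. Then \eqref{eq:nonlocal} has no invariant measure on $H$.

In this section we drop the index $\ve$ from the solutions and write $X=X(0)$. We use the notation
\[
\E_TF=\frac1T\int_0^T\E F_t\,dt,\qquad Q_T=\frac1T\int_0^TP^\ve_t(0,\cdot)\,dt .
\]
By \eqref{eq:en} and Fatou's lemma,
\begin{equation}\label{eq:enT}
\E_T\,p\vp^\ve(X)\le\tfrac12\|B\|^2 .
\end{equation}
Let $dY=-\eta\,dt+B\,dW$ with $Y_0=0$ and $\eta$ adapted and square integrable. Let $j\in C^2(\R)$ with $j(0)=0$ and $j''$ bounded. The real It\^o formula, applied for a.e.\ $\xi$ and integrated over a measurable set $A\subset\cO$, gives
\begin{equation}\label{eq:ito}
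\frac1T\E\int_Aj(Y_T)+\E_T\int_A\eta\,j'(Y)=\frac12\E_T\int_Aj''(Y)\sigma^2 .
\end{equation}

\begin{lem}\label{lem:mom}
If $r\ge p$ and $\sigma\in L^{2r/p}$, then $\E_T\|X\|_r^r\le C_r\int\sigma^{2r/p}$ and
\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\sup_{\ve,T}\E_T\int_\cO|X|^r1_{\{|X|>M\}}=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $w:[0,\infty)\to[0,\infty)$ be bounded, continuous and non-decreasing. We claim that
\begin{equation}\label{eq:weight}
\E_T\int_\cO|X|^pw(|X|/4)\lesssim\E_T\int_\cO w(|X|)\sigma^2 .
\end{equation}
Define $j$ and $G$ by $j''(s)=G'(s)^p=w(|s|)$ and $j(0)=j'(0)=G(0)=0$. For $\eta\in\partial\vp^\ve(u)$ we have
\[
(\eta,j'(u))\ge\lim_{s\downarrow0}\frac{\vp^\ve(u)-\vp^\ve(u-sj'(u))}s\ge p\,\vp^\ve(G(u)).
\]
For $\ve=0$ the second step is the chain rule, or the coarea formula if $p=1$. For $\ve>0$ it follows from H\"older's inequality, $|G(a)-G(b)|^p\le|a-b|^{p-1}|j'(a)-j'(b)|$.

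Next, $|G(a)-G(b)|\ge2G(|a-b|/2)$, the map $s\mapsto G(|s|/2)^p$ is convex, and $\bar u=0$. Lemma \ref{lem:energy} (i) and Jensen's inequality in $\zeta$ thus give
\begin{align*}
\vp^\ve(G(u))&\gtrsim\int_\cO\int_\cO|G(u(\xi))-G(u(\zeta))|^p\,d\zeta\,d\xi\\
&\gtrsim\int_\cO G(|u|/2)^p\gtrsim\int_\cO|u|^pw(|u|/4).
\end{align*}
Since $j'$ is monotone, $(A_\lambda v,j'(v))\ge(A_\lambda v,j'(R_\lambda v))$. We apply \eqref{eq:ito} to $X^\lambda$ and the above bounds to $u=R_\lambda X^\lambda$. Letting $\lambda\to0$ proves \eqref{eq:weight}.

The choice $w(s)=(s\wedge N)^{r-p}$ and H\"older's inequality give $\E_T\int(|X|\wedge N)^r\le C_r\int\sigma^{2r/p}$, and we let $N\to\infty$. Now multiply this $w$ by a non-decreasing cutoff that is $0$ on $[0,M]$ and $1$ on $[2M,\infty)$. We obtain
\[
\E_T\int|X|^r1_{\{|X|>8M\}}\le C_r\big(\E_T\|X\|_r^r\big)^{1-p/r}\Big(\E_T\int\sigma^{2r/p}1_{\{|X|>M\}}\Big)^{p/r}.
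\]
The right side tends to zero uniformly, because $\E_T|\{|X|>M\}|\le CM^{-r}$.
\end{proof}

Let $\mathbb B_R$ denote the closed ball of radius $R$ in $H$.

\begin{lem}\label{lem:access}
For $R,\delta>0$ there are $T_0,\gamma>0$ such that
\[
\P\big(\|X_{T_0}(x)-X_{T_0}(y)\|_1\le\delta\big)\ge\gamma\qquad\text{for all }\ve\in[0,1],\ x,y\in\mathbb B_R .
\]
\end{lem}

\begin{proof}
Constants may depend on $\|B\|$. Let $\theta\in(0,1)$. Choose a finite rank orthogonal projection $\Pi$ in $U$ and an operator $B'=B'\Pi$, whose range consists of Lipschitz functions in $H$, such that $\|B-B'\|\le\theta$. For $h>0$ set
\[
b_t=h^{-1}\Pi(W_t-W_{t-h})1_{\{t\ge h\}},\qquad Z_t=W_t-\int_0^tb_s\,ds .
\]
Then $\E\|Lb_t\|^2\le\|L\|^2/h$ for every Hilbert--Schmidt operator $L$. For $t\ge h$,
\[
\Pi Z_t=\frac1h\int_{t-h}^t\Pi(W_t-W_s)\,ds+\frac1h\int_0^h\Pi W_s\,ds .
\]
Hence $\E\|\Pi Z_t\|^2\le4h\operatorname{rank}\Pi$ for all $t$. By Lemma \ref{lem:energy} (i) we can fix $h$ such that $\E\vp^\ve(B'Z_t)\le\theta$ for all $t$ and $\ve$.

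Let $\tilde X$ solve \eqref{eq:yosida} with $Z$ in place of $W$, and set $a_t=\E\vp^\ve_\lambda(\tilde X_t)$. For $t\ge s$, It\^o's formula and convexity give
\[
\tfrac d{dt}\E\|\tilde X_t-\tilde X_s\|^2\le2a_s+h^{-1}\E\|\tilde X_t-\tilde X_s\|^2+2\|B\|^2 .
\]
Moreover, $\E\|B'(Z_t-Z_{t-h})\|^2\le4h\|B'\|^2$. By Gronwall's lemma, $Y=\tilde X-B'Z$ therefore satisfies
\[
\E\|Y_t-Y_{t-h}\|^2\le Ch(a_{t-h}+1),\qquad t\ge h .
\]
Again by It\^o's formula and convexity,
\[
\tfrac d{dt}\E\|Y_t\|^2\le-2a_t+2\theta+\theta^2-2\E(Y_t,(B-B')b_t).
\]
The last term vanishes for $t<h$. For $t\ge h$, the variable $b_t$ is centered and independent of $Y_{t-h}$. So we may replace $Y_t$ by $Y_t-Y_{t-h}$ in this term, which is then at most
\[
C\theta(a_{t-h}+1)^{1/2}\le a_{t-h}+C\theta .
\]
Integrating up to $T_0=R^2/\theta$ yields $T_0^{-1}\int_0^{T_0}a_t\,dt\le C\theta$. Hence, with probability at least $\frac12$,
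\begin{equation}\label{eq:event}
\frac1{T_0}\int_0^{T_0}\big(\vp^\ve_\lambda(\tilde X_t(x))+\vp^\ve_\lambda(\tilde X_t(y))\big)dt\le4C\theta .
\end{equation}

A Brownian motion plus an adapted, a.s.\ square integrable drift has a law that is absolutely continuous with respect to Wiener measure \cite[Theorem 7.4]{LS}. So there is $\gamma>0$ such that every Borel subset of $C([0,T_0];H)$ with probability at least $\frac12$ for $BZ$ has probability at least $\gamma$ for $BW$. This $\gamma$ does not depend on $\ve,\lambda,x,y$. Thus \eqref{eq:event} holds for the solutions of \eqref{eq:yosida} with probability at least $\gamma$.

Let $\lambda\to0$ along a sequence for which these solutions converge almost surely. With probability at least $\gamma$, \eqref{eq:event} holds infinitely often. On this event it holds for $\vp^\ve$ and $X(x),X(y)$, by lower semicontinuity. Lemma \ref{lem:energy} (i) then provides $t\le T_0$ with $\|X_t(x)\|_1+\|X_t(y)\|_1\le C\theta^{1/p}$. We choose $\theta$ so that this is at most $\delta$, and use that the $L^1$ distance is non-increasing.
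\end{proof}

We will use the following consequence of Skorokhod's representation and Vitali's theorem: if $\beta(\nu_n,\nu)\to0$, then
\begin{equation}\label{eq:vitali}
\lim_{M\to\infty}\sup_n\int\!\!\int_\cO|u|^r1_{\{|u|>M\}}\,d\xi\,d\nu_n=0\quad\Longrightarrow\quad\cW_r(\nu_n,\nu)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
\emph{Step 1:} Synchronization.

Let $m_R(u)=\inf_{v\in\mathbb B_R}\|u-v\|_1$. Truncating $u$ and subtracting the mean shows that $m_R(u)\le2\int|u|1_{\{|u|>M\}}$ for $M=R|\cO|^{-1/2}$. Lemma \ref{lem:mom} with $r=p$ gives
\[
\kappa(R):=\sup_{\ve,T}\E_Tm_R(X)\to0\qquad(R\to\infty).
\]
Let $x\in\mathbb B_{R_0}$ and $f(t)=\P(\|X_t(x)-X_t\|_1>3\delta)$. This function is non-increasing. If $m_R(X_t)<\delta$, then both $X_t$ and $X_t(x)$ are within $L^1$ distance $\delta$ of $\mathbb B_{R+R_0}$, by \eqref{eq:contr} with $m=2$. The Markov property, \eqref{eq:contr} and Lemma \ref{lem:access} for the radius $R+R_0$ give
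\[
f(t)-f(t+T_0)\ge\gamma\big(f(t)-\P(m_R(X_t)\ge\delta)\big).
\]
Averaging over $[0,T]$ yields $f(T)\le T_0/(\gamma T)+\kappa(R)/\delta$. Since $\|X_t(x)-X_t\|_1\le\|x\|_1$, we conclude that
\[
\alpha_{R_0}(t):=\sup_\ve\sup_{x\in\mathbb B_{R_0}}\E\|X_t(x)-X_t\|_1\to0\qquad(t\to\infty).
\]
By \eqref{eq:contr}, for all $x\in E$ and $R>0$,
\begin{equation}\label{eq:sync}
\E\|X_t(x)-X_t\|_1\le m_R(x)+\alpha_R(t).
\end{equation}

\emph{Step 2:} Proof of (i) and (ii).

Integrate \eqref{eq:sync} against $Q_T$. Since $\beta(Q_T,(P^\ve_t)^*Q_T)\le2t/T$, we obtain
\[
\beta(Q_T,P^\ve_t(0,\cdot))\le2t/T+\kappa(R)+\alpha_R(t).
\]
So $Q_T$ is Cauchy as $T\to\infty$. Its limit $\mu^\ve$ is invariant by the Feller property, and $\beta(\mu^\ve,P^\ve_t(0,\cdot))\le\kappa(R)+\alpha_R(t)$. Together with \eqref{eq:sync} this proves the convergence in (i), and hence uniqueness.

By lower semicontinuity, \eqref{eq:enT} and both bounds of Lemma \ref{lem:mom} pass to $\mu^\ve$. By \eqref{eq:vitali} we also have $\cW_p(Q_T,\mu^\ve)\to0$.

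For bounded $x,y$, interpolation between (i) and \eqref{eq:contr} with $m=\infty$ gives $\E\|X_t(x)-X_t(y)\|_r^r\to0$. By density and \eqref{eq:contr} this holds for all $x,y\in L^r_\av$. Integration against $\mu^\ve(dy)$ completes (ii).

\emph{Step 3:} Proof of (iii).

Fix $\ve>0$ and let constants depend on $\ve$ and $B$. Let $\psi=|\cdot|^p/p$. Every $\eta\in\partial\vp^\ve(u)$ has the form
\[
\eta(\xi)=\int_\cO J^\ve(\xi-\zeta)s(\xi,\zeta)\,d\zeta,\qquad s(\xi,\zeta)=-s(\zeta,\xi)\in\partial\psi(u(\xi)-u(\zeta)).
\]
For $s\in\partial\psi(a-b)$ we have $sa\ge\psi(a-b)-\psi(b)\ge2^{1-p}\psi(a)-2\psi(b)$. Since $\int_\cO J^\ve(\xi-\zeta)\,d\zeta$ is bounded below, we get pointwise
\[
\eta u\ge c|u|^p-C\|u\|_p^p,\qquad|\eta|\le C\big(1+|u|^{p-1}+\|u\|_p^{p-1}\big).
\]
Let $A_k=\{2^k\le\sigma<2^{k+1}\}$ for $k\ge0$. By Remark \ref{rem:sol} (i), formula \eqref{eq:ito} applies to $X$. The choice $j(s)=s^2$ and H\"older's inequality give
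\[
\E_T\int_{A_k}|X|^p\le C4^k|A_k|,\qquad\E_T\int_{A_k}|\eta|\le C4^{k(1-1/p)}|A_k| .
\]
Now let $j_\ell$ be even with $j_\ell(0)=0$ and $1_{[-\ell,\ell]}\le j_\ell''\le1_{[-2\ell,2\ell]}$, so that $|j_\ell'|\le2\ell$. As $\E_T\|X\|_1$ is bounded, there are $T_n\to\infty$ along which $\E\|X_{T_n}\|_1$ is bounded. Along this sequence the first term in \eqref{eq:ito}, with $j=j_\ell$, tends to zero. In the limit,
\[
\int|A_k\cap\{|u|\le\ell\}|\,\mu^\ve(du)\le C_0\,\ell\,4^{-k/p}|A_k| .
\]
Suppose that $\mu^\ve(\|u\|_r\le R)=2\theta>0$ for some $R$. With $\ell=\theta4^{k/p}/C_0$ we find
\[
\int_{\{\|u\|_r\le R\}}\int_{A_k}|u|^r\,d\xi\,d\mu^\ve\ge\theta\,\ell^r|A_k| .
\]
Summing over $k$ shows that $\sum_k4^{kr/p}|A_k|<\infty$, that is, $\sigma\in L^{2r/p}$.

\emph{Step 4:} Proof of (iv).

The inequality was obtained in Step 2. For $\ve>0$, use \eqref{eq:ito} with $A=\cO$, $j=j_\ell$ and $T=T_n$. We have $(\eta,j_\ell'(u))\le p\vp^\ve(u)$, and $(\vp^\ve)^{1/p}$ is a continuous seminorm on $L^p$. Since $\cW_p(Q_T,\mu^\ve)\to0$, it follows that
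\[
\frac12\int\!\!\int_\cO j_\ell''(u)\sigma^2\,d\xi\,d\mu^\ve\le p\int\vp^\ve\,d\mu^\ve .
\]
Let $\ell\to\infty$ and note that $\int\sigma^2=\|B\|^2$.
\end{proof}

\section{Convergence of invariant measures: The full range}\label{sec:conv}

\begin{thm}\label{thm:conv}
Let $p\in[1,2)$, $B\in L_2(U,H)$ and $r\in[p,\infty)$. If $\sigma\in L^{2r/p}$, then
\[
\cW_r(\mu^\ve,\mu)\to0\qquad\text{as }\ve\to0 .
\]
Moreover, for every $B\in L_2(U,H)$ and $x\in E$,
\[
\lim_{\ve\to0}\ \sup_{t\ge0}\E\|X^\ve_t(x)-X^0_t(x)\|_1=0 .
\]
\end{thm}

For $r=p$ the condition on $\sigma$ always holds. For $r>p$ it is necessary for $\mu^\ve$ to be a measure on $L^r$, by Theorem \ref{thm:erg} (iii).

\begin{proof}
By Step 2 above,
\[
\beta(\mu^\ve,\mu)\le2\kappa(R)+2\alpha_R(t)+\E\|X^\ve_t(0)-X^0_t(0)\|_1 .
\]
Let $\ve\to0$, using Proposition \ref{prop:sol}, then $t\to\infty$ and finally $R\to\infty$. This gives $\beta(\mu^\ve,\mu)\to0$. Since \eqref{eq:ui} passes to the family $(\mu^\ve)$, the first claim follows from \eqref{eq:vitali}.

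For the second claim we may assume $x\in H$. Let $R\ge\|x\|$ and $y\in E$. Comparing $X_t^\ve(x)$ and $X^\ve_t(y)$ with $X^\ve_t(v)$, $v\in\mathbb B_R$, in $L^2$ and $L^1$ respectively, we get
\[
m_{3R}(X^\ve_t(x))\le m_R(X^\ve_t(y))+m_R(y).
\]
Integration against $\mu^\ve(dy)$ gives $\E m_{3R}(X^\ve_t(x))\le2\kappa(R)$ for all $t$ and $\ve$. For $t\ge S$ we compare with the solutions started from zero at time $t-S$. By \eqref{eq:sync},
\[
\E\|X^\ve_t(x)-X^0_t(x)\|_1\le4\kappa(R)+2\alpha_{3R}(S)+\E\|X^\ve_S(0)-X^0_S(0)\|_1 .
\]
Proposition \ref{prop:sol} controls the last term, as well as all times $t\le S$.
\end{proof}

\section{Convergence of invariant measures: The optimal rate}\label{sec:rate}

In this section $p\in(1,2)$, and $\cO$ is convex with smooth boundary. Let $K_t$ be the Neumann heat semigroup and set
\[
\omega(\ve)^2:=\sum_k\big(Be_k,(I-K_{\ve^2})Be_k\big).
\]
By the spectral theorem, $\omega(\ve)\downarrow0$ as $\ve\downarrow0$ for every $B$. If $B\in L_2(U,H^s)$ with $s\in(0,1]$, then $\omega(\ve)=O(\ve^s)$.

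\begin{thm}\label{thm:rate}
\emph{(i)} There is $C=C(p,J,\cO)$ such that for all $B\in L_2(U,H)$ and $\ve\in(0,1]$,
\[
\cW_p(\mu^\ve,\mu)\le C\|B\|^{(2-p)/p}\,\omega(\ve).
\]

\emph{(ii)} Let $d\ge2$ and $B\in L_2(U,H^1_\av)$, and suppose that the trace of some $Be_k$ on $\partial\cO$ is not constant. Then
\[
0<\liminf_{\ve\to0}\frac{\cW_p(\mu^\ve,\mu)}\ve\le\limsup_{\ve\to0}\frac{\cW_p(\mu^\ve,\mu)}\ve<\infty .
\]
\end{thm}

The spectral gap gives $\ve\|B\|\lesssim\omega(\ve)$, and Theorem \ref{thm:erg} (ii) gives $\cW_p(\mu^\ve,\mu)\lesssim\|B\|^{2/p}$. It is therefore enough to consider small $\ve$. Since $\omega(L\ve)\le L\omega(\ve)$ for $L\ge1$, we may rescale $J$ so that it is supported in the unit ball.

Let $\sd=\operatorname{dist}(\cdot,\partial\cO)$ and $\cO_\delta=\{\xi\in\cO:\sd(\xi)<\delta\}$. Let $n$ be a smooth vector field equal to $\nabla\sd$ near $\partial\cO$, and write $a^\parallel=a-(a\cdot n)n$. For scalars and vectors we set
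\begin{gather*}
\phi(a)=|a|^{p-2}a,\qquad V(a)=|a|^{(p-2)/2}a,\\
\cD(a,b)=|V(a)-V(b)|^2,\qquad\Psi(a,e)=|a|^{2-p}|e|^2+|e|^{p'} .
\end{gather*}
Their properties are listed in Appendix \ref{app}.

\subsection{Regularity along the heat flow}

\begin{lem}\label{lem:heat}
Let $u\in W^{1,p}$. Then $\vp^0(K_tu)\le\vp^0(u)$, and $K_tu\to u$ in $W^{1,p}$ as $t\to0$. For all $\tau>0$,
\[
\int_\cO\cD(\nabla u,\nabla K_\tau u)+\int_0^\tau\|\nabla V(\nabla K_su)\|_2^2\,ds\lesssim\int_\cO\phi(\nabla u)\cdot\nabla(u-K_\tau u).
\]
\end{lem}

\begin{proof}
For $s>0$ the field $g_s=\nabla K_su$ is smooth on $\bar\cO$ and solves $\partial_sg_s=\Delta g_s$. By the Neumann condition and convexity of $\cO$, the outer normal derivative of $|g_s|^2$ is non-positive. Integration by parts gives, for $\delta>0$,
\begin{align*}
\frac d{ds}\frac1p\int(\delta+|g_s|^2)^{p/2}&\le-(p-1)\int(\delta+|g_s|^2)^{\frac{p-2}2}|\nabla g_s|^2\\
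&\le-(p-1)\int\big|\nabla\big((\delta+|g_s|^2)^{\frac{p-2}4}g_s\big)\big|^2 .
\end{align*}
We integrate in $s$ and let $\delta\to0$. For $0<t<\tau$ this yields
\[
\vp^0(K_\tau u)+(p-1)\int_t^\tau\|\nabla V(g_s)\|_2^2\,ds\le\vp^0(K_tu).
\]
For $u\in H^1$ we have $K_tu\to u$ in $H^1$, which proves the first two claims. They extend to $W^{1,p}$ by density, so we may take $t=0$ above. Finally, \eqref{A1} gives
\[
\int\phi(\nabla u)\cdot\nabla(u-K_\tau u)\ge\vp^0(u)-\vp^0(K_\tau u)+c\int\cD(\nabla u,\nabla K_\tau u).\qedhere
\]
\end{proof}

Let $X^0=X^0(0)$. We apply It\^o's formula to $(X^0,(I-K_\tau)X^0)=\|X^0\|^2-\|K_{\tau/2}X^0\|^2\ge0$, using Remark \ref{rem:sol} (ii). It gives $\E_T\int\phi(\nabla X^0)\cdot\nabla(X^0-K_\tau X^0)\le\frac12\omega(\sqrt\tau)^2$. Hence
\begin{equation}\label{eq:reg}
\E_T\int_\cO\cD(\nabla X^0,\nabla K_\tau X^0)+\int_0^\tau\E_T\|\nabla V(\nabla K_sX^0)\|_2^2\,ds\lesssim\omega(\sqrt\tau)^2 .
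\end{equation}

\subsection{Consistency}
This subsection is deterministic. Fix $u\in W^{1,p}$ and $\tau\in[\ve^2/2,\ve^2]$. Put $K=K_\tau$ and $g=\nabla Ku$, and assume that
\[
\Theta:=\int_\cO\cD(\nabla u,g)+\ve^2\|V(g)\|_{H^1}^2<\infty .
\]
We call a scalar or vector function $e$ on $\cO$ \emph{small} if $\int_\cO\Psi(g,e)\lesssim\Theta$. Sums and bounded multiples of small functions are small.

\begin{prop}\label{prop:cons}
We have
\begin{equation}\label{eq:cons1}
\iint\big(\cD(z\cdot g,D_\ve u)+\cD(z\cdot g,D_\ve Ku)\big)\lesssim\Theta .
\end{equation}
Moreover, there is a small $e\ge0$ such that for all $w\in L^p$,
\begin{equation}\label{eq:cons2}
\Big|\iint\phi(z\cdot g)D_\ve w-\int_\cO\phi(\nabla u)\cdot\nabla Kw\Big|\le\int_\cO e\,N_\ve w .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1:} Translations.

As $\cO$ is convex, every $f\in H^1$ satisfies
\begin{equation}\label{eq:transl}
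\int_{\cO\cap(\cO-y)}|f(\cdot+y)-f|^2\le|y|^2\|\nabla f\|_2^2 .
\end{equation}
Apply \eqref{A5} to difference quotients and use Fatou's lemma. This gives $\int\|\nabla V(z\cdot g)\|_2^2\,\rho(dz)\lesssim\|\nabla V(g)\|_2^2$. So \eqref{eq:transl} implies, for $|s|\le1$,
\begin{equation}\label{eq:transl2}
\int_\cO\int_{\{\xi+s\ve z\in\cO\}}\cD\big(z\cdot g(\xi),z\cdot g(\xi+s\ve z)\big)\,\rho(dz)\,d\xi\lesssim\Theta .
\end{equation}
Now $D_\ve f=\int_0^1z\cdot\nabla f(\xi+s\ve z)\,ds$, and $\cD(a,\cdot)$ is comparable to a convex function by \eqref{A1}. Jensen's inequality and \eqref{eq:transl2} bound the second term in \eqref{eq:cons1}. For the first term we use in addition that $\int_\cO\int\cD(z\cdot g,z\cdot\nabla u)\,d\rho\,d\xi\lesssim\Theta$, by \eqref{A5}.

\emph{Step 2:} Small functions.

Let $F(\xi,z)=\phi(z\cdot g(\xi))$. The following functions are small:
\begin{itemize}
\item[(a)] $\phi(\nabla u)-\phi(g)$, $\ \ve|g|^{p-1}$ and $\ve N_\ve\phi(g)$;
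\item[(b)] $\int_{\{\xi+s\ve z\in\cO\}}|F(\xi+s\ve z,z)-F(\xi,z)|\,\rho(dz)$ for $|s|\le1$, and its averages over $s$;
\item[(c)] $1_{\cO_\ve}\int|\phi(z\cdot g)-\phi(z\cdot g^\parallel)|\,\rho(dz)$, and hence $1_{\cO_\ve}(\phi(g)-\phi(g^\parallel))$;
\item[(d)] $M_\nu f:=\int|f|(\cdot+\ve y)\,\nu(dy)$, if $f$ is small and extended by zero, and $\nu$ is a fixed finite measure with finite second moment.
\end{itemize}
Indeed, (a) follows from \eqref{A2}, Jensen's inequality, \eqref{eq:transl} and $\Psi(g,\ve|g|^{p-1})\le2\ve^2|V(g)|^2$. Item (b) follows from \eqref{A6} and \eqref{eq:transl2}. For (c), we use \eqref{A6}, \eqref{A5} and $\cD(g,g^\parallel)\lesssim|V(g)\cdot n|^2$. By the Neumann condition, $V(g)\cdot n\in H^1_0$, so that
\[
\int_{\cO_\ve}|V(g)\cdot n|^2\lesssim\ve^2\|V(g)\|_{H^1}^2\le\Theta .
\]
Item (d) follows from Jensen's inequality, \eqref{A4} with $a=g(\xi)$ and $b=g(\xi+\ve y)$, and \eqref{eq:transl}.

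Set $\Phi_0=\Lambda\phi(g)$ and $\Phi=\Phi_0-(1-\sd/\ve)_+(\Phi_0\cdot n)n$. Then $\Phi$ is Lipschitz and $\Phi\cdot n=0$ on $\partial\cO$. On $\cO_\ve$ we have $|\Phi_0\cdot n|\le|\Phi_0-\phi(g^\parallel)|$. By \eqref{eq:Lambda}, (a) and (c),
\begin{equation}\label{eq:Phi}
\Phi-\phi(g),\quad\ve\nabla\Phi\quad\text{and}\quad\ve\Phi\quad\text{are small.}
\end{equation}

Write $w=h+w_1$ with $h=\Lambda w$, so that $|\nabla h|+\ve^{-1}|w_1|\lesssim N_\ve w$. We write $\approx$ for equality up to an error bounded by $\int eN_\ve w$ with $e$ small. We show that both terms in \eqref{eq:cons2} are $\approx\int\Phi\cdot\nabla h$.

\emph{Step 3:} The local term.

By \cite[Theorem 3.2.9]{Da} and \cite[Theorem 1.2]{WY}, the kernel $k_\tau$ of $K$ satisfies
\[
k_\tau(\xi,\zeta)+\ve|\nabla_\xi k_\tau(\xi,\zeta)|\lesssim\ve^{-d}\exp(-c|\xi-\zeta|^2/\ve^2).
\]
We use this together with $K1=1$ and
\[
|w(\xi+\ve y)-h(\xi)|\le|w_1(\xi+\ve y)|+\ve|y|\int_0^1|\nabla h(\xi+s\ve y)|\,ds .
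\]
It follows that $|\nabla Kw|+\ve^{-1}|Kw-h|\le M_\nu N_\ve w$ for a fixed symmetric measure $\nu$ as in (d). Since $\Phi\cdot n=0$ on $\partial\cO$,
\[
\int\phi(\nabla u)\cdot\nabla Kw-\int\Phi\cdot\nabla h=\int(\phi(\nabla u)-\Phi)\cdot\nabla Kw-\int(Kw-h)\div\Phi .
\]
The right side is bounded by $\int M_\nu\big(|\phi(\nabla u)-\Phi|+\ve|\div\Phi|\big)N_\ve w$. By (a), (d) and \eqref{eq:Phi}, it is $\approx0$.

\emph{Step 4:} The nonlocal term.

We use the symmetry $(\xi,z)\mapsto(\xi+\ve z,-z)$ for $w_1$, and the fundamental theorem of calculus for $h$. This gives
\[
\iint F\,D_\ve w=-\ve^{-1}\int_\cO I\,w_1+\int_\cO S\cdot\nabla h,
\]
where
\begin{align*}
I(\xi)&=\int1_\cO(\xi+\ve z)\big(F(\xi,z)+F(\xi+\ve z,z)\big)\,\rho(dz),\\
S(\xi)&=\int_0^1\!\!\int1_\cO(\xi-s\ve z)\,1_\cO(\xi+(1-s)\ve z)\,z\,F(\xi-s\ve z,z)\,\rho(dz)\,ds .
\end{align*}
By (b), evaluating $F$ at $\xi$ throughout changes $I$ and $S$ by small functions. Outside $\cO_\ve$ the results are $0$ and $\phi(g)$, by oddness in $z$ and \eqref{A5}.

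For $\xi\in\cO_\ve$ we make two further changes. First we replace $g$ by $g^\parallel$, which is a small change by (c). Then we replace $\cO$ by the half-space
\[
\mathbb H=\{\zeta:(\zeta-\xi)\cdot n(\xi)>-\sd(\xi)\}\supset\cO .
\]
A point $\zeta\in\mathbb H\setminus\cO$ with $|\zeta-\xi|\le\ve$ lies within $C|\zeta-\xi|^2$ of $\partial\mathbb H$. Hence $\rho\{z:\xi+s\ve z\in\mathbb H\setminus\cO\}\lesssim\ve$ for $|s|\le1$. So the second change is $O(\ve|g|^{p-1})$, which is small.

After these changes the indicators depend on $z$ only through $z\cdot n$. Thus $I$ becomes zero, by the reflection $z^\parallel\mapsto-z^\parallel$. The $s$-integral of the indicators in $S$ equals $1\wedge\frac{\sd}{\ve|z\cdot n|}$. By rotational symmetry around $n$, the field $S$ becomes $(1-\vartheta(\sd/\ve))\phi(g^\parallel)$, where
\[
\vartheta(t)=\int|z_1|^p\,(1-t/|z_d|)_+\,\rho(dz).
\]
This also holds for $d=1$, where $g^\parallel=0$. Note that $0\le\vartheta\le1$ and $\vartheta(t)=0$ for $t\ge1$. By (c) and \eqref{eq:Phi} we conclude that
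\[
\iint F\,D_\ve w\approx\int\Phi\cdot\nabla h-\int\vartheta(\sd/\ve)\,\Phi^\parallel\cdot\nabla h .
\]

\emph{Step 5:} The tangential layer.

Let $\Gamma=\int_0^{\sd}\vartheta(t/\ve)\,dt$ and $m_{ij}=n_j\Phi_i-n_i\Phi_j$. Then $0\le\Gamma\le\ve$, $\Gamma=0$ on $\partial\cO$, and
\[
\sum_jm_{ij}\,\partial_j\Gamma=\vartheta(\sd/\ve)\Phi^\parallel_i .
\]
Since $m$ is antisymmetric, $\sum_{i,j}\int\partial_j(\Gamma m_{ij})\,\partial_ih=-\sum_{i,j}\int\Gamma m_{ij}\,\partial_i\partial_jh=0$. Therefore
\[
\Big|\int\vartheta(\sd/\ve)\Phi^\parallel\cdot\nabla h\Big|=\Big|\sum_{i,j}\int\Gamma\,\partial_jm_{ij}\,\partial_ih\Big|\lesssim\int\ve(|\Phi|+|\nabla\Phi|)N_\ve w .
\]
By \eqref{eq:Phi} this is $\approx0$, which finishes the proof.
\end{proof}

\subsection{Energy at the boundary}

\begin{lem}\label{lem:bdry}
Under the assumptions of Theorem \ref{thm:rate} (ii) there is $c_0>0$ such that $\int(\vp^0-\vp^\ve)\,d\mu\ge c_0\ve$ for all small $\ve$.
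\end{lem}

\begin{proof}
By Jensen's inequality along segments,
\begin{equation}\label{eq:jensen}
p\vp^\ve(u)\le\int_\cO\int|z\cdot\nabla u(\xi)|^p\int_0^11_\cO(\xi-s\ve z)1_\cO(\xi+(1-s)\ve z)\,ds\,\rho(dz)\,d\xi .
\end{equation}
The inner integral is at most $1$. On $\cO_\ve$ it is at most $\sd/(\ve|z\cdot n|)$, since $\cO\subset\mathbb H$. Choose $c\in(0,1)$ with $\rho\{|z_d|<2c\}\le\frac12$. Then
\[
p(\vp^0-\vp^\ve)(u)\ge\frac14\int_{\cO_{c\ve}}|\nabla u|^p .
\]
Let $u$ have law $\mu$. It remains to show that $\delta^{-1}\E\int_{\cO_\delta}|\nabla u|^p$ has a positive limit as $\delta\to0$.

Divide \eqref{eq:reg} by $\tau$ and let $\tau\to0$. By Lemma \ref{lem:heat}, Fatou's lemma and \eqref{eq:enT}, we obtain $\sup_T\E_T\|V(\nabla X^0)\|_{H^1}^2<\infty$. The sublevel sets of $v\mapsto\|V(\nabla v)\|_{H^1}$ are compact in $W^{1,p}_\av$. Hence $Q_T\to\mu$ weakly on $W^{1,p}_\av$, and $\E\|V(\nabla u)\|_{H^1}^2<\infty$. By the trace theorem,
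\[
\delta^{-1}\E\int_{\cO_\delta}|\nabla u|^p\to\E\int_{\partial\cO}|V(\nabla u)|^2 .
\]
Suppose that this limit is zero. Then $V(\nabla u)\in H^1_0$ almost surely, and so
\begin{equation}\label{eq:contra}
\delta^{-2}\E\int_{\cO_\delta}|\nabla u|^p\lesssim\E\int_{\cO_\delta}|\nabla V(\nabla u)|^2\to0 .
\end{equation}

Let $f\in H$ be smooth, and let $j_\ell$ and $T_n$ be chosen for $X^0$ as in the proof of Theorem \ref{thm:erg}. It\^o's formula gives
\[
\tfrac12\|B^*f\|^2\,\E_{T_n}j_\ell''((X^0,f))=\E_{T_n}\Big[j_\ell'((X^0,f))\int\phi(\nabla X^0)\cdot\nabla f\Big]+o(1).
\]
The bracket is continuous on $W^{1,p}$ and has bounded moments of order $p'$. We let $n\to\infty$, use $|j_\ell'(s)|\le|s|$, and let $\ell\to\infty$. This yields
\begin{equation}\label{eq:test}
\tfrac12(Be_k,f)^2\le\tfrac12\|B^*f\|^2\le\E\Big[|(u,f)|\int|\nabla u|^{p-1}|\nabla f|\Big].
\end{equation}

Since $d\ge2$, the boundary is connected. As $Be_k$ is not constant on it, there is a smooth tangent field $Y$ with $\int_{\partial\cO}Be_k\div_{\partial\cO}Y\ne0$. Extend $Y$ constantly along normals, so that $Y\cdot n=0$ near $\partial\cO$ and $\div Y=\div_{\partial\cO}Y$ on $\partial\cO$. Take $\chi\in C_c^\infty((0,1))$ with integral one, and
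\[
f=\div\big(\delta^{-1}\chi(\sd/\delta)Y\big)=\delta^{-1}\chi(\sd/\delta)\div Y .
\]
As $\delta\to0$, the left side of \eqref{eq:test} has a positive limit. On the other hand, $|(u,f)|\le C\delta^{-1}\int_{\cO_\delta}|\nabla u|$ and $|\nabla f|\le C\delta^{-2}1_{\cO_\delta}$. By H\"older's inequality and $|\cO_\delta|\lesssim\delta$, the right side is at most $C\delta^{-2}\E\int_{\cO_\delta}|\nabla u|^p$. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

\emph{Step 1:} The upper bound.

Let $u=X^0(0)$ and $v=X^\ve(0)$, and fix $T$. By \eqref{eq:reg}, \eqref{eq:enT} and $\ve\|B\|\lesssim\omega(\ve)$, there is a deterministic $\tau\in[\ve^2/2,\ve^2]$ with $\E_T\Theta\lesssim\omega(\ve)^2$. Let $w=v-Ku$ and
\[
\mathcal R=\iint\phi(D_\ve v)D_\ve w-\int_\cO\phi(\nabla u)\cdot\nabla Kw .
\]
It\^o's formula for $\|w\|^2$ gives $\E_T\mathcal R\le\frac12\|(I-K)B\|^2\le\frac12\omega(\ve)^2$.

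Put $a=z\cdot g$. By \eqref{eq:cons2},
\[
\iint(\phi(D_\ve v)-\phi(a))D_\ve w\le\mathcal R+\iint e\,|D_\ve w| .
\]
We insert $D_\ve w=(D_\ve v-a)+(a-D_\ve Ku)$ on both sides. By \eqref{A1}--\eqref{A3}, the left side is at least
\[
c\iint\cD(a,D_\ve v)-C\iint\cD(a,D_\ve Ku).
\]
By \eqref{A3} and $\Psi(a,e)\le\Psi(g,e)$, the last term on the right is at most
\[
\frac c2\iint\big(\cD(a,D_\ve v)+\cD(a,D_\ve Ku)\big)+C\Theta .
\]
With \eqref{eq:cons1} we obtain $\frac c2\iint\cD(a,D_\ve v)\le\mathcal R+C\Theta$. Using \eqref{eq:cons1} once more,
\[
\E_T\iint\cD(D_\ve u,D_\ve v)\lesssim\omega(\ve)^2 .
\]

Let $T\to\infty$ along a sequence. The time-averaged laws of $(u,v)$ are tight on $E\times E$, since their marginals converge. The functional above is lower semicontinuous by Fatou's lemma. So there are random variables $u$ and $v_\ve$, with laws $\mu$ and $\mu^\ve$, such that
\begin{equation}\label{eq:coupling}
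\E\iint\cD(D_\ve u,D_\ve v_\ve)\lesssim\omega(\ve)^2 .
\end{equation}
By \eqref{eq:jensen} we have $\vp^\ve\le\vp^0$. Now \eqref{A1}, H\"older's inequality and Theorem \ref{thm:erg} (iv) give
\begin{equation}\label{eq:enerr}
\E\vp^\ve(v_\ve-u)\lesssim\omega(\ve)^p\big(\E\vp^\ve(u)+\E\vp^\ve(v_\ve)\big)^{1-p/2}\lesssim\omega(\ve)^p\|B\|^{2-p}.
\end{equation}
Lemma \ref{lem:energy} (i) completes the proof of (i), and of the upper bound in (ii).

\emph{Step 2:} The lower bound.

Constants may now depend on $B$, and $\omega(\ve)\le C\ve$. It suffices to show that every sequence $\ve\to0$ has a subsequence along which $\cW_p(\mu^\ve,\mu)/\ve$ is bounded away from zero. By gluing, we realize the couplings \eqref{eq:coupling} on one probability space, with the same $u$. Set $Z_\ve=(v_\ve-u)/\ve$.

By Theorem \ref{thm:erg} (iv) and Lemma \ref{lem:bdry},
\[
\E\vp^\ve(v_\ve)=\frac{\|B\|^2}{2p}\ge\E\vp^0(u)\ge\E\vp^\ve(u)+c_0\ve .
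\]
We expand $\vp^\ve$ around $u$ and bound the remainder by \eqref{A1} and \eqref{eq:coupling}. This gives
\begin{equation}\label{eq:first}
\E\iint\phi(D_\ve u)D_\ve Z_\ve\ge c_0-C\ve .
\end{equation}

By \eqref{eq:enerr}, $Z_\ve$ is bounded in $L^p(\P\otimes d\xi)$ and $1_{\cE_\ve}D_\ve Z_\ve$ is bounded in $L^p(\P\otimes d\xi\otimes\rho)$. Along a subsequence both converge weakly. If $Z$ is the first limit, testing with functions in $C_c^\infty(\cO)$ identifies the second as $z\cdot\nabla Z$. In particular, $Z\in L^p(\Omega;W^{1,p})$. Moreover, $1_{\cE_\ve}D_\ve u\to z\cdot\nabla u$ strongly in $L^p$. So \eqref{eq:first} and \eqref{A5} give
\[
\E\int\phi(\nabla u)\cdot\nabla Z\ge c_0 .
\]
By Lemma \ref{lem:heat} there is $t>0$ with $\E\int\phi(\nabla K_tu)\cdot\nabla K_tZ>c_0/2$. The operator $\nabla K_t$ is bounded on $L^p$. Hence, by convexity, for small $\ve$ in the subsequence,
\[
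\int\vp^0(K_t\,\cdot)\,d\mu^\ve-\int\vp^0(K_t\,\cdot)\,d\mu\ge\ve\,\E\int\phi(\nabla K_tu)\cdot\nabla K_tZ_\ve\ge\frac{c_0}2\,\ve .
\]
Finally, $\vp^0(K_t\,\cdot)^{1/p}$ is a continuous seminorm on $L^p$, and the $p$-th moments of $\mu^\ve$ and $\mu$ are bounded. So the left side is at most $C_t\,\cW_p(\mu^\ve,\mu)$. \qed

\appendix
\section{Notation and pointwise inequalities}\label{app}

We write $\|\cdot\|_m$ for the norm of $L^m(\cO)$, and $\bar u$ for the mean of $u$. The subscript ``av'' means $\bar u=0$. The symbol $\|\cdot\|$ denotes the norm of $H$ or $U$, and the Hilbert--Schmidt norm on $L_2(U,H)$. The scalar product of $L^2$ is $(\cdot,\cdot)$, and $p'=p/(p-1)$. We set
\[
\cW_r(\nu,\nu')=\inf\big(\E\|u-v\|_r^r\big)^{1/r},
\]
where the infimum is over all $u,v$ with laws $\nu,\nu'$. The relation $A\lesssim A'$ means $A\le CA'$, where $C$ depends only on $p,J,\cO$ unless stated otherwise. The symbol $\simeq$ means that both inequalities hold.

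Let $p\in(1,2)$ and $\psi=|\cdot|^p/p$, and let $a,b$ be scalars or vectors. The following equivalences are standard, see \cite{BL,DE}:
\begin{equation}\label{A1}
\begin{split}
\cD(a,b)&\simeq(\phi(a)-\phi(b))\cdot(a-b)\simeq|\phi(a)-\phi(b)||a-b|\\
&\simeq\psi(b)-\psi(a)-\phi(a)\cdot(b-a)\simeq(|a|+|a-b|)^{p-2}|a-b|^2 .
\end{split}
\end{equation}
For $e\ge0$ and $\delta>0$ they imply
\begin{align}
\Psi(a,\phi(a)-\phi(b))&\lesssim\cD(a,b),\label{A2}\\
e|a-b|&\le\min\big\{\delta\cD(a,b)+C_\delta\Psi(a,e),\ C_\delta\cD(a,b)+\delta\Psi(a,e)\big\},\label{A3}\\
\Psi(a,e)&\lesssim\Psi(b,e)+\cD(a,b).\label{A4}
\end{align}
For \eqref{A2}, use $|\phi(a)-\phi(b)|\lesssim\min\{|a|^{p-2}|a-b|,|a-b|^{p-1}\}$. For \eqref{A3}, use Young's inequality with exponents $(2,2)$ if $|a-b|\le|a|$, and with $(p,p')$ otherwise. Inequality \eqref{A4} is trivial if $|a|\le2|b|$. Otherwise $|a|^p\lesssim\cD(a,b)$, and $|a|^{2-p}e^2\le|a|^p+e^{p'}$.

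Let now $a,b\in\R^d$. Differentiating $\int|z\cdot a|^p\rho(dz)=|a|^p$ and using \eqref{A1}, we get
\begin{equation}\label{A5}
\int z\,\phi(z\cdot a)\,\rho(dz)=\phi(a),\qquad\int\cD(z\cdot a,z\cdot b)\,\rho(dz)\simeq\cD(a,b).
\end{equation}
Since $p>1$, we have $\int|z\cdot a|^{p-2}\rho(dz)=C|a|^{p-2}$ with $C<\infty$. The Cauchy--Schwarz and Jensen inequalities and \eqref{A2} thus give, for every measurable real function $f$,
\begin{equation}\label{A6}
\Psi\Big(a,\int|\phi(z\cdot a)-\phi(f(z))|\,\rho(dz)\Big)\lesssim\int\cD(z\cdot a,f(z))\,\rho(dz).
\end{equation}

\end{document}
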